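\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\mean}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The uniqueness of Perelman's entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Ricci flow; manifold with density; $\mathcal{F}$--functional; $\mathcal{W}$--functional; renormalized volume coefficient; cigar soliton}
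\subjclass[2020]{Primary 53E20; Secondary 53C18, 58J35}

\begin{abstract}
We prove that, in every dimension $n\geq 2$, Perelman's $\mW$--functional is essentially the only scale-invariant combination of the Shannon entropy and integrals of polynomial local invariants, of any order, that is monotone along the Ricci flow. We also prove that the integral of a polynomial curvature invariant is never monotone unless it is independent of the metric, and that none of the fully non-linear analogues of Perelman's functionals built from the weighted renormalized volume coefficients is monotone. In contrast, the $\mF$--functional is not rigid: it stays monotone when the coefficient of the scalar curvature is lowered slightly below Perelman's value.
\end{abstract}

\maketitle

\section{Introduction}
Perelman's $\mF$ and $\mW$ functionals~\cite{Perelman} are integrals of local invariants of a manifold with density that increase along the Ricci flow. Their applications include the no breather theorems and the no local collapsing theorem. It is natural to ask whether they are the first members of a larger family.

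Chang, Gursky and Yang~\cite{CGY} began the study of conformal invariants of a smooth measure. Case~\cite{Case1,Case2} constructed fully non-linear analogues $\mW_{2,\phi}$ and $\mW_{3,\phi}$ of the $\mW$--functional. Khaitan~\cite{Khaitan} used a weighted ambient metric to define $\mF_{k,\phi}$ and $\mW_{k,\phi}$ for all $k$, and studied their monotonicity on Einstein manifolds, on solitons, and under sign conditions on the integrands. There are many other candidates. For the heat equation on flat space there are infinitely many monotone local functionals, such as $\int|\nabla\phi|^{2k}e^{-\phi}$, and on the line several higher time derivatives of the entropy have a sign~\cite{ChengGeng}. Monotonicity of a given candidate is usually tested by systematic integration by parts (cf.\ \cite{JungelMatthes}), but the number of possible terms grows rapidly with the order.

In this paper, we treat all orders at once and show that Perelman's entropy is unique. We also show that the density is indispensable, and we find the monotone functionals of second order, which include new ones.

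Before giving the statements we fix some terminology. Throughout, $n\geq 2$ is fixed, and coefficients may depend on $n$. A \emph{scalar invariant of weight $2k$} is a linear combination of complete contractions of the tensors $\nabla^j\Rm$, $j\geq 0$, and $\nabla^j\phi$, $j\geq 1$, with $2k$ derivatives in each term, where $\Rm$ counts as two. We write $u=(4\pi\tau)^{-n/2}e^{-\phi}$ when a scale $\tau>0$ is present, and $u=e^{-\phi}$ otherwise. A \emph{local functional of weight $2k$} is an integral
\[
E(g,u)=\int_M I\,u\,\dvol_g
\]
of such an invariant $I$. A functional is \emph{monotone} if it is non-decreasing along every solution of
\begin{equation}
\label{flow}
\partial_t g=-2\Ric,\qquad \partial_t u=-\Delta u+Ru,\qquad \partial_t\tau=-1
\end{equation}
with $u>0$ on every closed $n$-manifold. Up to diffeomorphisms, \eqref{flow} is Perelman's gradient flow.

\begin{definition}
An \emph{entropy} is a functional
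\begin{equation}
\label{entropy}
\mE(g,\phi,\tau)=a\int_M\phi\,u\,\dvol_g+\sum_{k=0}^K\tau^kE_k(g,u),
\end{equation}
where $a\in\bR$, $K\geq0$, and $E_k$ is a local functional of weight $2k$.
\end{definition}

The first term is the Shannon entropy. The powers of $\tau$ are dictated by invariance under $(g,\phi,\tau)\mapsto(cg,\phi,c\tau)$. The basic example is
\[
\mW=\int_M\big[\tau(R+|\nabla\phi|^2)+\phi-n\big]u\,\dvol_g .
\]
Our main result is that there is no other monotone example.

\begin{theorem}
\label{main}
Every monotone entropy is of the form $a\mW+b\int_M u\,\dvol_g$ with $a\geq0$ and $b\in\bR$.
\end{theorem}

It is well known that the Ricci flow is not the $L^2$-gradient flow of a Riemannian functional (cf.\ \cite{Muller}). This does not rule out Lyapunov functionals, and on positively curved surfaces Hamilton~\cite{Hamilton} found one, based on $\int R\log R$. We show that there are no polynomial ones.

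\begin{theorem}
\label{riemannian}
Let $I$ be a finite sum of scalar invariants that do not involve $\phi$. If $\int_M I\,\dvol_g$ is non-decreasing along every Ricci flow on every closed $n$-manifold, then on each such manifold it is independent of $g$.
\end{theorem}

For $k\geq2$ the functionals $\mW_{k,\phi}$ contain higher powers of $\phi$, and so they are not of the form \eqref{entropy}. We deal with them directly. Here $\mF_{0,\phi}$ and $\mW_{0,\phi}$ denote the total mass.

\begin{theorem}
\label{higher}
Let $K\geq2$ and $c_K\neq0$. Then neither $\sum_{k\leq K}c_k\mF_{k,\phi}$ nor $\sum_{k\leq K}c_k\mW_{k,\phi}$ is monotone. The failure occurs on flat tori, so it cannot be repaired by adding curvature terms.
\end{theorem}

The main step in the proof of \cref{main} is that curvature terms of higher order cannot produce monotonicity by themselves.

\begin{theorem}
\label{flat-rigidity}
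A monotone local functional of weight at least four that vanishes on flat tori vanishes identically.
\end{theorem}

We now turn to $\mF=\int_M(R+|\nabla\phi|^2)e^{-\phi}\dvol_g$. Li~\cite{Li} and Cao~\cite{Cao} showed that the lowest eigenvalue of $-4\Delta+\kappa R$ is non-decreasing for $\kappa\geq1$, the endpoint being Perelman's case. It turns out that one can go below this endpoint, with no curvature assumption. Let $\Ric_\phi=\Ric+\nabla^2\phi$, and let $C_n$ be the least constant such that
\begin{equation}
\label{coercive}
\int_M|\Ric|^2e^{-\phi}\dvol_g\leq C_n\int_M|\Ric_\phi|^2e^{-\phi}\dvol_g
\end{equation}
on all closed $n$-manifolds with density.

\begin{theorem}
\label{steady}
We have $n\leq C_n\leq\frac94n+4$. Let $E$ be a finite sum of local functionals that agrees on flat tori with a linear combination of the $\mF_{k,\phi}$. Then $E$ is monotone if and only if
\[
E=a\mF+b\int_MRe^{-\phi}\dvol_g+c\int_Me^{-\phi}\dvol_g,\qquad a\geq0,\quad a+C_nb\geq0 .
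\]
In particular, the lowest eigenvalue of $-4\Delta+\kappa R$ is non-decreasing along the Ricci flow on closed $n$-manifolds for all $\kappa\geq1-\frac{4}{9n+16}$.
\end{theorem}

The closest estimates to \eqref{coercive} that we know are Bamler's~\cite{Bamler} space-time bounds for $|\Ric|^2$ against a conjugate heat kernel. \cref{steady} also singles out the scalar curvature.

\begin{corollary}
\label{supersolution}
Let $I$ be a finite sum of scalar invariants that do not involve $\phi$. If $(\partial_t-\Delta)I\geq0$ along every Ricci flow on every closed $n$-manifold, then $I=bR+c$ with $b\geq0$.
\end{corollary}

Three questions are left open. We do not classify functionals with general non-linear dependence on the undifferentiated $\phi$, we do not remove the hypothesis on flat tori from \cref{steady}, and we do not compute $C_n$.

The proofs rest on two travelling waves: Hamilton's cigar soliton, and the solution $1+e^{-x_1-t}$ of the backward heat equation. A functional is constant along a travelling wave, which forces the wave to minimize the time derivative of a monotone functional. The tail of each wave is an exponential solution of a linear heat equation. Perturbing the tail by long waves shows that the leading part of the functional is unchanged when an exponential is added to its argument. Since exponentials span all jets, the leading part vanishes.

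The paper is organized as follows: in \cref{sec:background}, we collect some reductions. In \cref{sec:long-waves}, we prove the long wave lemma. In \cref{sec:cigar}, we prove \cref{riemannian,flat-rigidity}. In \cref{sec:w}, we prove \cref{main}. In \cref{sec:higher}, we prove \cref{higher}. In \cref{sec:f}, we prove \cref{steady,supersolution}.

\section{Background}
\label{sec:background}
In this section, we reduce monotonicity to an inequality at a single time, and fix our notation on flat space.

We write $\D E$ for the time derivative of $E$ under \eqref{flow}. It is the integral of a local expression in the data. Perelman's formulas~\cite{Perelman} and the evolution equation of $R$ give
\begin{equation}
\label{perelman}
\begin{gathered}
\D\mF=2\int|\Ric_\phi|^2u,\qquad \D\int Ru=2\int|\Ric|^2u,\\
\D\mW=2\tau\int\Big|\Ric_\phi-\frac{g}{2\tau}\Big|^2u,\qquad \D\int\phi u=\int\Big(\frac{n}{2\tau}-R-|\nabla\phi|^2\Big)u .
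\end{gathered}
\end{equation}
We omit the volume element when it is clear.

A functional $E$ is monotone if and only if $\D E\geq0$ for all data. Indeed, we may run the Ricci flow from $g$ for a short time $\epsilon$, solve for the density backwards from the value $u$ at time $\epsilon$, and let $\epsilon\to0$. For an entropy or a local functional, $\D E$ is homogeneous of degree one in $u$. Hence it makes no difference whether one requires $\int u=1$.

If a finite sum of local functionals is monotone, then so is its term of highest weight, as we see by replacing $g$ with $cg$ and letting $c\to0$. The same holds for the integrals in \cref{riemannian}. If the entropy \eqref{entropy} is monotone and $K\geq1$, then $E_K$ is monotone, as we see by letting $\tau\to\infty$ with $(g,u)$ fixed.

The variational derivative $\delta E/\delta u$ of a local functional is a scalar invariant of the same weight, and $E=\int(\delta E/\delta u)u$ by Euler's identity. \emph{We always use $I=I(g,u)=\delta E/\delta u$ as the integrand of a local functional.} Thus $E$ vanishes on flat tori if and only if $I$ vanishes pointwise for flat metrics.

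Let $g_0$ be the Euclidean metric. We call the tensors $L_Xg_0$ \emph{pure gauge}. The linearization of the Ricci flow at $g_0$ is $\dot h=\Delta h$ modulo pure gauge. Suppose that a natural tensor vanishes to order $d$ at $g_0$, for all $u$. By diffeomorphism invariance, the coefficient of $\epsilon^d$ in its value at $g_0+\epsilon h$ is unchanged when a pure gauge term is added to $h$. We set
\[
h_0=-e^{x_1}(dx_1^2+dx_2^2).
\]

\begin{lemma}
\label{span}
Every finite jet of a symmetric $2$-tensor at a point of $\bR^n$ is, modulo pure gauge, the jet of a linear combination of images of $h_0$ under orthogonal transformations and dilations.
\end{lemma}

\begin{proof}
The tensors $e^{\xi\cdot x}\,\xi\odot\zeta$ are pure gauge. Hence these images give $e^{\xi\cdot x}\zeta\otimes\zeta$ for all $\xi\neq0$ and $\zeta\perp\xi$, and therefore $e^{\xi\cdot x}b$ for every constant symmetric tensor $b$. The jets of the functions $e^{\xi\cdot x}$ span all scalar jets.
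\end{proof}

\section{Long waves}
\label{sec:long-waves}
In this section, we prove two statements about functionals that are monotone for linear heat equations on $\bR^n$. Here $n=1$ is allowed.

By a \emph{Lagrangian} we mean an expression with constant coefficients in finitely many derivatives of some fields. Let $\Lambda$ be a Lagrangian in at most three fields $w_0,w_1,w_2$, where $w_1$ is a positive function and the other two are vector-valued. Assume that $\Lambda$ is polynomial in the jets of the fields and in $1/w_1$, and homogeneous of degree $m_i$ in $w_i$. Let $\dot\Lambda$ be its derivative under $\dot w_i=\sigma_i\Delta w_i$, where $\sigma_i=\pm1$.

Choose real numbers $a_i$ with $\sum m_ia_i=0$, and put
\[
\rho=\sum\sigma_im_ia_i^2 .
\]
We consider data $w_i=e^{a_ix_1}z_i$, where $z_0$ is a fixed constant vector and $z_1,z_2$ are periodic with respect to some cubical lattice. We may require throughout that $z_1$ depend only on $x_1$. For such data $\Lambda$ and $\dot\Lambda$ are periodic, and we denote their mean values by $\mean{\Lambda}$ and $\mean{\dot\Lambda}$.

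Suppose that $m_2\geq1$. A sign condition on $\int\Lambda$ or $\int\dot\Lambda$ for all compactly supported $w_2$ implies the same condition on the mean value, because cutting off $w_2$ at the boundary of a large cube produces an error of lower order than the volume. Conversely, if all mean values of $\Lambda$ vanish, then periodic extension shows that $\int\Lambda=0$ for compactly supported $w_2$.

\begin{lemma}
\label{long-wave}
Suppose that $\mean{\dot\Lambda}\geq0$ for all such data, and that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\rho\neq0$, and $\rho\mean{\Lambda}\leq0$ for all such data; or
\item $\rho=0$, $m_1\neq0$, $m_2\geq1$ and $\sigma_1a_1\neq\sigma_2a_2$.
\end{enumerate}
Then $\mean{\Lambda}=0$ for all such data.
\end{lemma}

\begin{proof}
Write $\Lambda=\sum_j\Lambda_j(z)$, where $j$ is the number of derivatives falling on $z_1$ and $z_2$. Suppose that the conclusion fails, and let $j$ be minimal with $\mean{\Lambda_j}\not\equiv0$. We have $\dot z_i=\sigma_i(a_i^2+2a_i\partial_1+\Delta)z_i$. On replacing $z(x)$ by $z(\epsilon x)$, we get
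\[
\mean{\Lambda}=\epsilon^j\mean{\Lambda_j}+O(\epsilon^{j+1}),\qquad
\mean{\dot\Lambda}=\rho\mean{\Lambda}+2\epsilon^{j+1}T\mean{\Lambda_j}+O(\epsilon^{j+2}),
\]
where $T$ is the derivative along $\dot z_i=\sigma_ia_i\partial_1z_i$. In case (i) we obtain both $\rho\mean{\Lambda_j}\leq0$ and $\rho\mean{\Lambda_j}\geq0$, which is a contradiction.

In case (ii) we obtain $T\mean{\Lambda_j}\geq0$. Mean values are invariant under simultaneous translation of the fields, so $T$ is a non-zero multiple of the generator of translations of $z_1$ alone in the $x_1$ direction. This flow is periodic. Hence $\mean{\Lambda_j}$ is invariant under it.

Expand $\mean{\Lambda_j}$ in powers of $z_1-1$. The term of degree $q$ has a polynomial symbol in the frequencies $\xi_1,\dots,\xi_q$ of $z_1-1$ and the $m_2$ frequencies of $z_2$, defined on the subspace where all the frequencies sum to zero. Invariance says that the product of this symbol with the first component of $\xi_1+\dots+\xi_q$ is zero. When $q\geq1$, this component does not vanish identically on the subspace, because $m_2\geq1$. Hence the symbol is zero. By analyticity along the segment from $1$ to $z_1$, the mean $\mean{\Lambda_j}$ is independent of $z_1$. Since it is homogeneous of degree $m_1\neq0$ in $z_1$, it vanishes. This is again a contradiction.
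\end{proof}

We denote the Euler--Lagrange expression of a Lagrangian $e$ by $\delta e$.

\begin{corollary}
\label{ground-state}
Let $e$ be a polynomial Lagrangian, homogeneous of degree $p\geq2$ in a field $w$, and let $\dot e$ be its derivative under $\dot w=\sigma\Delta w$, where $\sigma=\pm1$. Let $w_0=e^{\xi\cdot x}b$ with $\xi\neq0$ and $b$ constant. Suppose that for each $\eta\in C_c^\infty$ and all small $s>0$,
\begin{equation}
\label{two-signs}
\sigma\int\big[e(w_0+s\eta)-e(w_0)\big]\leq0,\qquad \int\big[\dot e(w_0+s\eta)-\dot e(w_0)\big]\geq0 .
\end{equation}
Then $\delta e(w+cw_0)=\delta e(w)$ for all $w$ and all $c\in\bR$.
\end{corollary}

\begin{proof}
We may assume that $w_0=e^{a_0x_1}b$. Let $\Lambda^q$ be the part of $e(w_0+\eta)$ of degree $q$ in $\eta$. Let $q\geq1$ be minimal with $\int\Lambda^q\not\equiv0$, and suppose that $m=p-q$ is positive. The time derivatives of the lower terms also integrate to zero. Hence \eqref{two-signs} gives $\sigma\int\Lambda^q\leq0$ and $\int\dot\Lambda^q\geq0$.

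Apply \cref{long-wave}(i) with $w_2=\eta$ and $a_2=-ma_0/q$. Since $\rho=\sigma a_0^2(m+m^2/q)$, we get $\int\Lambda^q\equiv0$, which is a contradiction. Therefore $\int[e(w_0+\eta)-e(w_0)]=\int e(\eta)$. Varying $\eta$ proves the claim for $c=1$, and the general case follows from homogeneity.
\end{proof}

\section{The cigar soliton}
\label{sec:cigar}
In this section, we prove \cref{riemannian,flat-rigidity}.

Hamilton's cigar~\cite{Hamilton} is the Ricci flow
\[
\frac{dx_1^2+dx_2^2}{1+e^{y}},\qquad y=x_1+t,\quad x_2\in\bR/4\pi\mathbb{Z},
\]
with a point added at $y=+\infty$. Let $(M_c,g_c)$ be its product with a flat $(n-2)$-torus. We work in the moving coordinate $y$, in which $g_c$ is stationary, and write $h_0$ with $y$ in place of $x_1$. As $y\to-\infty$ we have $g_c=g_0+h_0+O(e^{2y})$.

The function $u_c=e^{-f}=1+e^{-y}$ satisfies $\Ric+\nabla^2f=0$ and $R+|\nabla f|^2=1$. A density $u=u_cv$ solves the equation in \eqref{flow} if and only if $-\partial_tv=\Delta_fv$ in the moving coordinates, where $\Delta_f=\Delta-\nabla f\cdot\nabla$. Since $\Delta_ff=-1$, we have
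\begin{equation}
\label{barrier}
\Delta_fe^{f/2}\leq-\tfrac14e^{f/2}.
\end{equation}

Consider a metric on $M_c$ that differs from $g_0$ by $O(e^y)$, together with all derivatives, as $y\to-\infty$. We can make it flat for $y\leq-L$ by a cutoff in $[-L,-L+1]$, and then double it to get a metric on $S^2\times T^{n-2}$. Letting $L\to\infty$ transfers integral inequalities from closed manifolds to $M_c$ whenever the integrand decays exponentially. We call this \emph{closing up}.

\subsection{Curvature integrals}
We use the following theorem of Hsu~\cite{Hsu}. Consider a compactly supported conformal perturbation of the cigar that lies between two translates of the cigar. Its Ricci flow exists for all $t\geq0$ and, in the moving coordinates, converges locally uniformly to a translate of the cigar. By comparison it stays between the two translates. Interior parabolic estimates then show that the convergence is locally smooth, and that the bound $O(e^y)$ above holds uniformly in time.

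\begin{proof}[Proof of \cref{riemannian}]
Discard the homogeneous terms whose integrals are independent of the metric, and suppose that something remains. Let $E$ be the remaining term of highest weight. Then $\D E\geq0$. The weight is positive, because the volume decreases on $S^2\times T^{n-2}$ and increases on the product of a hyperbolic surface with $T^{n-2}$.

The gradient of $E$ is a non-zero natural tensor that vanishes at $g_0$, say to order $p-1\geq1$. Let $e(h)$ be the term of degree $p$ in the Taylor expansion of the Lagrangian of $E$ at $g_0$. The lower terms have vanishing Euler--Lagrange expressions. The tensor $\delta e\neq0$ is gauge invariant and divergence-free. Hence the leading term of $\D E$ is $\int\dot e$, where $\dot h=\Delta h$. On flat tori we therefore have
\begin{equation}
\label{torus-signs}
\int\dot e(h)\geq0,\qquad \int e(h)\leq0 .
\end{equation}
The second inequality follows from the first, since the heat flow converges to a constant tensor.

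Let $\eta\in C_c^\infty(\bR)$ satisfy $|\eta(y)|<e^y$. For small $\epsilon>0$, consider the metric on $M_c$ given by
\[
g_{\epsilon,\eta}=\Big(\frac1{1+\epsilon e^{y}}+\epsilon\eta(y)\Big)(dy^2+dx_2^2)+g_{T^{n-2}} .
\]
The metric $g_{\epsilon,0}$ is a translate of $g_c$, so $\D E(g_{\epsilon,0})=0$. Closing up gives $\D E\geq0$ at $g_{\epsilon,\eta}$ and along its Ricci flow. By Hsu's theorem and dominated convergence, $E(g_{\epsilon,\eta})\leq E(g_{\epsilon,0})$.

We take the coefficient of $\epsilon^p$ in these two comparisons. This gives \eqref{two-signs}, with $\sigma=1$ and $w_0=-e^{x_1}$, for the restriction of $e$ to the fields
\begin{equation}
\label{sector}
h=w(x_1)(dx_1^2+dx_2^2).
\end{equation}
By \cref{ground-state} and dilation invariance, the Euler--Lagrange expression of this restriction is unchanged when any multiple of $e^{\lambda x_1}$, $\lambda>0$, is added to $w$. It therefore vanishes. Thus both integrals in \eqref{torus-signs} vanish for periodic fields of the form \eqref{sector}.

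Now let $\eta$ be any compactly supported symmetric tensor on $\bR^n$. Modify $h_0$, outside a slab containing the support of $\eta$, to a periodic field of the form \eqref{sector}. Applying \eqref{torus-signs} on a large torus gives \eqref{two-signs} for the unrestricted Lagrangian $e$, with $w_0=h_0$. By \cref{ground-state,span} we get $\delta e=0$, which is a contradiction.
\end{proof}

\subsection{Functionals that vanish on flat tori}
Suppose that $E=\int Iu$ is a non-zero monotone local functional of weight $2k\geq4$ that vanishes on flat tori. There is an integer $d\geq1$ such that
\[
I(g_0+\epsilon h,u)=\epsilon^dI_d(h,u)+O(\epsilon^{d+1}),\qquad I_d\not\equiv0 .
\]
The expression $I_d$ is gauge invariant, and it is the variational derivative of $\int I_du$ with respect to $u$. Let a dot denote the derivative under $\dot h=\Delta h$ and $\dot u=-\Delta u$. The leading term of $\D E\geq0$ gives
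\begin{equation}
\label{linearized}
\int\big(I_d(h,u)\,u\big)^{\boldsymbol\cdot}\geq0\qquad\text{on every flat torus.}
\end{equation}
We rule out $d\geq2$ in the next two lemmas, and then rule out $d=1$.

\begin{lemma}
\label{one-variable}
If $d\geq2$, then $I_d(h_0,u)=0$ whenever $u$ depends only on $x_1$.
\end{lemma}

\begin{proof}
Call a density $u$ on $M_c$ \emph{tame} if $u\leq Cu_c$ and the derivatives of $\log u$ of each positive order are bounded. For tame $u$, the integrands of $E$ and $\D E$ are $O(e^{(d-1)y})$ as $y\to-\infty$. Closing up therefore gives $\D E(g_c,u)\geq0$.

Let $u=u_cv_0$ be tame with $v_0\leq Ce^{f/2}$, and let $\epsilon>0$. Let $v$ be the bounded solution of $-\partial_tv=\Delta_fv$ for $t\leq0$ with $v(0)=v_0+\epsilon$. By \eqref{barrier} we have $\epsilon\leq v\leq\epsilon+Ce^{t/4}$, and all derivatives of $v$ are bounded uniformly in time. Hence $E(g_c,u_cv)$ is non-decreasing in $t$, and tends to $\epsilon E(g_c,u_c)$ as $t\to-\infty$. Letting $\epsilon\to0$ and using dominated convergence, we obtain
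\begin{equation}
\label{cigar-positive}
E(g_c,u)\geq0 .
\end{equation}

Let $z(y)$ be positive and periodic. Choose $u_L$ equal to $u_c^d$ for $y\geq0$, equal to $u_c^dz$ for $-L\leq y\leq-1$, and constant for $y\leq-L-1$, with the derivatives of $\log u_L$ bounded uniformly in $L$. Then \eqref{cigar-positive} applies to $u_L$. Setting $\Lambda=I_d(h_0,u)u$ with $u=e^{-dy}z$, we have
\[
E(g_c,u_L)=cL\mean{\Lambda}+O(1)
\]
for a constant $c>0$. Thus $\mean{\Lambda}\geq0$. Cutting off $h_0$ in \eqref{linearized} shows that $\mean{\dot\Lambda}\geq0$.

Apply \cref{long-wave}(i) with $w_0=h_0$ and $w_1=u$. Since $\rho=d-d^2<0$, we get $\mean{\Lambda}=0$ for all $z$. The conclusion follows on varying $z$.
\end{proof}

\begin{lemma}
\label{d-one}
We have $d=1$.
\end{lemma}

\begin{proof}
Suppose that $d\geq2$. We first show that $I_d(h_0,u)=0$ for all $u$.

Let $u=u_1+w>0$, where $u_1=u_1(x_1)>0$ and $w\in C^\infty_c(\bR^n)$. By \cref{one-variable}, $I_d(h_0,u)u$ and its time derivative vanish outside the support of $w$. Moreover,
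\begin{equation}
\label{relative}
\int\big(I_d(h_0,u)\,u\big)^{\boldsymbol\cdot}\geq0 .
\end{equation}
To see this, regard $w$ as a function on $\bR\times T^{n-1}$ for a large torus. Modify $u_1$ away from the support of $w$ so that it equals $e^{-2d|x_1|}$ for large $|x_1|$. Then cut off $h_0$ at $|x_1|=L$, apply \eqref{linearized}, and let $L\to\infty$.

Suppose that $I_d(h_0,\cdot)\not\equiv0$. By analyticity there is a least $p$ such that the term $\Lambda$ of degree $p$ in $w$, in the Taylor expansion of $I_d(h_0,u)u$, has $\int\Lambda\not\equiv0$. We have $p\geq2$, because the first variation is $I_d(h_0,u_1)=0$. By \eqref{relative}, $\int\dot\Lambda\geq0$.

Apply \cref{long-wave}(ii) to the fields $(h_0,u_1,w)$. Their degrees are $(d,1-p,p)$ and their signs are $(+,-,-)$. Take $a_0=1$, $a_1=-d-ps$ and $a_2=a_1+s$. Then $\sum m_ia_i=0$ and
\[
\rho=d-d^2+(p^2-p)s^2,
\]
which vanishes for some $s\neq0$. Hence $\int\Lambda\equiv0$, a contradiction. Thus $I_d(h_0,\cdot)\equiv0$.

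Next, let $\eta$ be a compactly supported symmetric tensor, and let $u$ be arbitrary. The same cutoff argument shows that \eqref{relative} holds with $h_0+\eta$ in place of $h_0$. Let $p\geq1$ be minimal such that the part $\Lambda$ of $I_d(h_0+\eta,u)u$ of degree $p$ in $\eta$ has $\int\Lambda\not\equiv0$. Again $\int\dot\Lambda\geq0$.

Suppose that $m=d-p$ is positive. The fields $(h_0,u,\eta)$ have degrees $(m,1,p)$ and signs $(+,-,+)$. Take $a_0=1$ and $a_1=-m-pa_2$, so that
\[
\rho=m+pa_2^2-(m+pa_2)^2 .
\]
This is non-positive at $a_2=0$ and positive at $a_2=-m/p$, so it has a zero. At that zero $-a_1\neq a_2$, since otherwise $\rho=m+(p-1)a_2^2>0$. Hence \cref{long-wave}(ii) gives a contradiction.

Therefore $\int I_d(h_0+\eta,u)u=\int I_d(\eta,u)u$. Varying $u$ and using homogeneity, we get $I_d(\eta+ch_0,u)=I_d(\eta,u)$ for all $c$. By \cref{span} we have $I_d\equiv0$, contrary to the definition of $d$.
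\end{proof}

\begin{proof}[Proof of \cref{flat-rigidity}]
We continue with the counterexample $E$ above, for which $d=1$ by \cref{d-one}.

\emph{Step 1: the linear term.} Replacing $h$ by $-h$ shows that equality holds in \eqref{linearized}. Integrating by parts, write $\int I_1u=\int\langle h,A(u)\rangle$. Then $\Delta A(u)=A'(u)\Delta u$, where $A'$ is the linearization of $A$. The Taylor term of $A$ at $u=1$ of degree $q\geq2$ has a symbol that is annihilated by $|\sum\xi_i|^2-\sum|\xi_i|^2$, and hence it vanishes. Since $A$ is homogeneous of degree one, it is linear.

Thus $I_1$ is independent of $u$. It is an $O(n)$-invariant operator of order $2k$ that annihilates pure gauge terms, so its symbol is a multiple of $|\xi|^{2k}\operatorname{tr}h-|\xi|^{2k-2}h(\xi,\xi)$. Therefore
\[
I=c\,\Delta^{k-1}R+J,\qquad c\neq0,
\]
where $J$ vanishes to second order at $g_0$.

\emph{Step 2: the quadratic term.} We restrict to the metrics $g_0+\epsilon\psi(dx_1^2+dx_2^2)$, with $\psi$ and $u$ depending only on $(x_1,x_2)$. Let $r=-\Delta\psi$ be the linearized scalar curvature. By gauge invariance, the coefficient of $\epsilon^2$ in $J$ is an expression $J_2(r,u)$. It is quadratic in $r$, and contains $2k-4$ derivatives of $r$ and $\log u$.

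On a surface we have $\partial_tR=\Delta R+R^2$ and $[\partial_t,\Delta]=R\Delta$. Hence $(\partial_t-\Delta)\Delta^{k-1}R=S(R)$, where
\[
S(r)=\Delta^{k-1}(r^2)+\sum_{i=0}^{k-2}\Delta^i\big(r\,\Delta^{k-1-i}r\big).
\]
The coefficient of $\epsilon^2$ in $\D E\geq0$ gives
\begin{equation}
\label{quadratic}
B(r,u):=\int\Big[c\,S(r)u+\big(J_2(r,u)u\big)^{\boldsymbol\cdot}\Big]\geq0,
\end{equation}
where $\dot r=\Delta r$, for every $r$ of mean zero on a flat torus. It then holds for every $r\in C_c^\infty(\bR^2)$, since we can correct the mean in a distant region where $u$ is an arbitrarily small constant. By cutting off $r$, it also holds for the data used below, with mean values in the periodic directions.

\emph{Step 3: constant curvature is in the kernel of $B$.} Put $\tau=-t>0$. Let $r(x_1,t)$ be the solution of the heat equation with $r(x_1,0)=x_1^{k-2}$. It is a polynomial, and $S(r)=0$ for reasons of degree. Let
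\[
u=(4\pi\tau)^{-1/2}e^{-x_1^2/4\tau}\,u_2(x_2,t),
\]
where $u_2$ is a positive periodic solution of $\dot u_2=-\Delta u_2$ of mean one, with arbitrary smooth data at $t=0$. Scaling in $x_1$ gives
\begin{equation}
\label{expansion}
\int J_2(r,u)u=\sum_{j=0}^{2k-4}\tau^{j/2}e_j(u_2),
\end{equation}
where $e_j$ is the mean of a Lagrangian with $j$ derivatives of $\log u_2$, and $e_0$ is a constant.

By \eqref{quadratic}, the quantity \eqref{expansion} is non-decreasing in $t$. It tends to $e_0$ as $t\to0$. It also tends to $e_0$ as $t\to-\infty$, because $u_2\to1$ exponentially. Hence it is constant. Letting $\tau\to0$, we find successively that $e_j\equiv0$ for all $j\geq1$.

The last coefficient $e_{2k-4}$ is a positive multiple of the mean of $J_2(1,u_2)u_2$. This mean is therefore conserved; for $k=2$ it is a multiple of the mass. Since $S(1)=0$, we get $B(1,u_2)=0$ for every positive periodic $u_2(x_2)$.

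\emph{Step 4: conclusion.} The quadratic form $B(\cdot,u_2)$ on periodic functions is non-negative and vanishes at $1$. Hence $B(1+r,u_2)$ has no term linear in $r$. Take $r=\cos x_2$ and $u_2=1+s\cos x_2$, and differentiate this linear term at $s=0$. The contribution of $J_2$ is zero: it is the time derivative of an expression bilinear in $r$ and $u_2-1$, and these evolve at the opposite rates $-1$ and $1$. The part of $S(1+r)$ linear in $r$ is $(k+1)\Delta^{k-1}r$. We conclude that $\frac12c(k+1)(-1)^{k-1}=0$, which is a contradiction.
\end{proof}

\section{The $\mW$--functional}
\label{sec:w}
In this section, we prove \cref{main}. Let $\mE$ be a monotone entropy as in \eqref{entropy}, with $K\geq1$, and let $I_k=\delta E_k/\delta u$. We first work on flat space, where $\dot u=-\Delta u$. When $\log u$ is affine, $I_k=c_k|\nabla\log u|^{2k}$ for a constant $c_k$.

Let $\Psi(u)=\int\psi(u)$ be the value of $\D\mE$ at $\tau=1$. By \eqref{perelman}, we may take $\psi(u)/u$ to be a polynomial in the derivatives of $\log u$, with $(I_Ku)^{\boldsymbol\cdot}$ as the term of highest weight in $\psi$. Approximating $\bR^n$ by large tori, we see that $\Psi(u)\geq0$ on $\bR^n$ whenever $u$ has Gaussian decay and the derivatives of $\log u$ have polynomial growth. Let $G_\tau=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$ and $G=G_1$.

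\begin{lemma}
\label{gaussian}
We have $\delta\psi(G)=0$. Moreover, $c_K=0$ if $K\geq2$, and $c_1=-a$ if $K=1$.
\end{lemma}

\begin{proof}
By scale invariance $\mE$ is constant along the solution $G_\tau$. Hence $\Psi(G)=0$, so $G$ minimizes $\Psi$ and $\delta\psi(G)=0$.

Differentiating the first variation of $\mE$ in time gives the identity $\delta\psi=(\partial_t-\Delta)(\delta\mE/\delta u)$. At $u=G_\tau$, the variational derivative $\delta\mE/\delta u=a(\phi-1)+\sum\tau^kI_k$ is a polynomial $Q(\theta)$ in $\theta=|x|^2/4\tau$. We get
\[
\theta Q'-\theta Q''-\tfrac n2Q'=0,
\]
and so $Q$ is constant. The coefficient of $\theta^K$ in $Q$ is $c_K$ if $K\geq2$, and $c_1+a$ if $K=1$.
\end{proof}

\begin{lemma}
\label{flat-part}
If $K\geq2$, then $E_K$ vanishes on flat tori.
\end{lemma}

\begin{proof}
Let $e(u)=I_Ku$. In the first three steps we restrict $e$ to functions $U(y)$ of one variable.

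\emph{Step 1: the tail of the Gaussian.} Since $e$ is homogeneous of degree one, its linearization at $e^{-y}$ is an operator $\ell$ with constant coefficients. The coefficient of order zero is $\delta e(e^{-y})=c_K=0$. Thus $\ell U$ is a total derivative. By Euler's identity, $\bar e=e-\ell$ vanishes to second order at every multiple of $e^{-y}$. The flow preserves these multiples, so the same is true of
\[
P(U):=\dot{\bar e}(U)=\dot e(U)+\ell U'' .
\]
In other words, $P$ is $\dot e$ minus its linearization at $e^{-y}$. We claim that
\begin{equation}
\label{tail}
\int_\bR P(U)\,dy\geq0
\end{equation}
whenever $U=1+Ce^{-y}+\eta>0$, with $C>0$ and $\eta$ a Schwartz function.

First suppose instead that $U=e^{-y}v$, where $v$ is constant for $y$ near $-\infty$, the derivatives of $\log U$ are bounded, and $U$ decays exponentially as $y\to+\infty$. For large $L$ put $y=L(|x|-2L)$ and $u=Gv(y)$. By \cref{gaussian},
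\[
0\leq\Psi(u)=\int_{\bR^n}\big[\psi(u)-\psi'(G)u\big],
\]
where $\psi'(G)$ is the linearization of $\psi$ at $G$. This integrand is radial and, by Euler's identity, vanishes where $v$ is locally constant. We have
\[
G=(4\pi)^{-n/2}e^{-L^2}e^{-y-y^2/4L^2}.
\]
After dilating by $L$, the jets of $\log G$ and $\log u$ converge to those of $-y$ and $\log U$, up to additive constants, with bounds polynomial in $y$. Hence the integrand divided by $(4\pi)^{-n/2}e^{-L^2}L^{2K+2}$ converges to $P(U)$. Dominated convergence gives \eqref{tail} for such $U$.

Now let $U=1+Ce^{-y}+\eta$. Cutting off $1+\eta$ near $y=-N$ changes $\int P$ by $O(e^{-N})$, because $P$ vanishes to second order at $Ce^{-y}$. Next multiply by $e^{-\chi(\epsilon y)}$, where $\chi(s)=0$ for $s\leq0$ and $\chi(s)=s$ for $s\geq1$. This changes $\int\dot e$ by $O(\epsilon)$, and it does not change the integral of the total derivative $\ell U''$. The resulting function is of the kind already treated. This proves \eqref{tail}.

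\emph{Step 2: the travelling wave.} Let $\eta(\cdot,t)$, $t\leq0$, solve $\dot\eta=-\eta''$ with compactly supported data at $t=0$. For small $\epsilon>0$, set
\[
U_0=1+\epsilon e^{-y-t},\qquad U=U_0+\epsilon\eta .
\]
The integral $\int\bar e(U)$ converges, and it is non-decreasing in $t$ by \eqref{tail}. The integral $\int\bar e(U_0)$ is constant, because $U_0$ moves by translation. Their difference is $\int[e(U)-e(U_0)]$.

This difference tends to zero as $t\to-\infty$. Indeed, its linear term is $\epsilon\int I_K(U_0)\eta$. Here $\|\eta\|_\infty\to0$, while $I_K(U_0)$ has a fixed finite $L^1$ norm because $c_K=0$. The remainder is bounded by $C\|\eta\|^2_{H^N}$ for some $N$, and this also tends to zero. We conclude that at $t=0$,
\begin{equation}
\label{wave-signs}
\int\big[e(U)-e(U_0)\big]\geq0,\qquad\int\big[\dot e(U)-\dot e(U_0)\big]\geq0 .
\end{equation}

\emph{Step 3: one variable.} Suppose that $I_K$ does not vanish on functions of one variable. Let $e_p(w)$ be the first Taylor term of $e(1+w)$ with $\delta e_p\neq0$. Then $p\geq2$, since $I_K(1)=0$. The coefficient of $\epsilon^p$ in \eqref{wave-signs} is \eqref{two-signs} for $e_p$, with $\sigma=-1$ and $w_0=e^{-y}$. By \cref{ground-state} and dilation invariance, $\delta e_p$ is unchanged when any multiple of $e^{-\lambda y}$, $\lambda>0$, is added to $w$. Hence $\delta e_p=0$, a contradiction. Thus $e$ and $\dot e$ vanish pointwise on functions of one variable.

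\emph{Step 4: several variables.} On a flat torus we have $\int\dot e\geq0$, since $E_K$ is monotone. We also have $\int e\geq0$, since $u$ converges to a constant as $t\to-\infty$. Let $\eta\in C_c^\infty(\bR^n)$, and let $U_0=1+\epsilon e^{-x_1}$ and $U=U_0+\epsilon\eta$. Modify $U_0$ to a periodic function of $x_1$ outside a slab containing the support of $\eta$. By Step 3, we obtain \eqref{wave-signs} on $\bR^n$. We now repeat the argument of Step 3 in $n$ variables, using orthogonal transformations as well as dilations, and conclude that $I_K\equiv0$ on flat space.
\end{proof}

\begin{proof}[Proof of \cref{main}]
If $K\geq2$, then $E_K$ is monotone and vanishes on flat tori by \cref{flat-part}. By \cref{flat-rigidity} it vanishes identically. Hence we may assume that $K=1$.

Integrating by parts, we write $E_1=\int(\alpha R+\beta|\nabla\phi|^2)u$. On flat space $I_1=\beta(2\Delta\phi-|\nabla\phi|^2)$, so \cref{gaussian} gives $\beta=a$. Therefore
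\[
\mE=a\mW+(\alpha-a)\,\tau\int Ru+b\int u
\]
for some $b$. On a round sphere with $u$ constant and $\int u=1$, put $s=\frac2n\tau R-1$. By \eqref{perelman},
\[
\D\mE=\frac{an}{2\tau}s^2+(\alpha-a)Rs .
\]
This is non-negative for all small $s$ only if $\alpha=a$ and $a\geq0$.
\end{proof}

\section{The higher functionals}
\label{sec:higher}
In this section, we prove \cref{higher}.

Recall from~\cite{Khaitan} that $\mF_{k,\phi}=\int v_{k,\phi}u$ with $\lambda=0$, and $\mW_{k,\phi}=\int\tau^kv_{k,\phi}u$ with $\lambda=1/2\tau$. We need two facts from~\cite[Theorems 1.2 and 1.14]{Khaitan}; see also~\cite{Case1}. First, on a flat manifold,
\begin{equation}
\label{generating}
\sum_kv_{k,\phi}s^k=e^{sY}\det\big(\mathrm{Id}+s(\nabla^2\phi-\lambda g)\big),\qquad Y=-\tfrac12|\nabla\phi|^2+\lambda\phi .
\end{equation}
Second, when $\lambda=0$, the variation of $v_{k,\phi}$ with respect to $\phi$ is a weighted divergence.

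\begin{proof}[Proof of \cref{higher}]
We work on flat tori. By \eqref{generating}, as $\tau\to\infty$ with $u$ fixed we have
\[
\D\sum_{k\leq K}c_k\mW_{k,\phi}=c_K\tau^K\big(\D\mF_{K,\phi}+o(1)\big).
\]
Together with the scaling argument of \cref{sec:background}, this shows that it suffices to prove that $\D\mF_{K,\phi}$ takes both signs. Since $\partial_t\phi=-\Delta\phi+|\nabla\phi|^2$, the second fact above gives
\[
\D\mF_{K,\phi}=\int v_{K,\phi}\big(\Delta\phi-|\nabla\phi|^2\big)e^{-\phi}.
\]

By \eqref{generating}, $v_{K,\phi}$ is an affine function of $\partial_1^2\phi$. Denote its slope by $T$. Let $\chi$ be any smooth function with small support, and put $\phi_N=\phi+N^{-2}\chi\cos(Nx_1)$. Then $\phi_N\to\phi$ in $C^1$, and
\[
\nabla^2\phi_N=\nabla^2\phi-\chi\cos(Nx_1)\,dx_1^2+O(N^{-1}).
\]
Hence
\[
\lim_{N\to\infty}\D\mF_{K,\phi_N}=\D\mF_{K,\phi}+\frac12\int T\chi^2e^{-\phi}.
\]
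At a point where $\nabla\phi\neq0$ and $\nabla^2\phi=\mu\,dx_2^2$, we have
\[
T=\frac{Y^{K-1}}{(K-1)!}+\frac{\mu\,Y^{K-2}}{(K-2)!},
\]
which has either sign for suitable $\mu$. Taking $\chi$ large and supported near this point completes the proof.
\end{proof}

\section{The $\mF$--functional}
\label{sec:f}
In this section, we prove \cref{steady,supersolution}. All integrals and norms are taken with respect to $e^{-\phi}\dvol_g$.

\begin{lemma}
\label{constant}
We have $n\leq C_n\leq\frac94n+4$.
\end{lemma}

\begin{proof}
Put $A=\Ric_\phi$, $H=\nabla^2\phi$, $X=\nabla\phi$ and $w=\Delta_\phi\phi=\operatorname{tr}H-|X|^2$. We use three identities:
\begin{align}
\label{id1}
\int\big[|H|^2+A(X,X)-w^2\big]&=0,\\
\label{id2}
\int\big[2\langle A,H\rangle-w^2-w\operatorname{tr}A\big]&=0,\\
\label{id3}
\int\big[w|X|^2+2H(X,X)\big]&=0 .
\end{align}
The first is the weighted Bochner formula. The second follows on pairing the weighted Bianchi identity $2\operatorname{div}_\phi A=d(\operatorname{tr}A+w)$ with $X$. The third is the integral of $\operatorname{div}_\phi(|X|^2X)$.

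Let $Z^2=\|H\|^2+\|w\|^2$ and $V=2X\otimes X+3wg-4H$. Since $\Ric=A-H$, subtracting twice \eqref{id1} and adding three times \eqref{id2} gives
\[
\|\Ric\|^2=\|A\|^2-Z^2-\int\langle A,V\rangle .
\]
Using \eqref{id3} and $|X|^2=\operatorname{tr}H-w$, we compute that
\[
\|V\|^2=\int\big[16|H|^2+4(\operatorname{tr}H)^2-12w\operatorname{tr}H+(9n-16)w^2\big].
\]
Now $-12w\operatorname{tr}H\leq3(\operatorname{tr}H)^2+12w^2$ and $(\operatorname{tr}H)^2\leq n|H|^2$. As $n\geq2$, we get
\[
\|V\|^2\leq(7n+16)\|H\|^2+(9n-4)\|w\|^2\leq(9n+12)Z^2 .
\]
Therefore
\[
\|\Ric\|^2\leq\|A\|^2-Z^2+\sqrt{9n+12}\,\|A\|Z\leq\big(\tfrac94n+4\big)\|A\|^2 .
\]

For the lower bound, take $g=(1+2\epsilon\psi)g_0$ and $\phi=(n-1)\epsilon\psi$ on a torus, where $\psi=\psi(x_1)$ is not constant. To first order in $\epsilon$,
\[
\Ric=-\epsilon\psi''\operatorname{diag}(n-1,1,\dots,1),\qquad A=-\epsilon\psi''\operatorname{diag}(0,1,\dots,1).
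\]
Hence $\|\Ric\|^2/\|A\|^2\to n$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of \cref{steady}]
The bounds on $C_n$ are given by \cref{constant}. Suppose that $E$ is monotone. By \cref{higher}, its restriction to flat tori involves only $\mF_{0,\phi}$ and $\mF_{1,\phi}$. By scaling, each homogeneous term of $E$ of weight at least four vanishes on flat tori. Applying \cref{flat-rigidity} repeatedly to the term of highest weight shows that all these terms vanish identically. Thus $E=a\mF+b\int R+c\int1$ for some constants $a,b,c$.

For any $E$ of this form, \eqref{perelman} gives
\[
\D E=2a\|\Ric_\phi\|^2+2b\|\Ric\|^2 .
\]
Flat tori show that $a\geq0$ is necessary for monotonicity. Given this, the definition of $C_n$ shows that $\D E\geq0$ for all data if and only if $a+C_nb\geq0$.

Finally, the lowest eigenvalue of $-4\Delta+\kappa R$ is the infimum of $\mF+(\kappa-1)\int R$ over densities of unit mass. This functional is monotone for $\kappa\geq1-C_n^{-1}$. Evolving a minimizer backwards in time, as in~\cite{Perelman}, shows that the infimum is non-decreasing.
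\end{proof}

\begin{proof}[Proof of \cref{supersolution}]
The functional $E=\int_MIu\,\dvol_g$ satisfies $\D E=\int_M u\,(\partial_t-\Delta)I\,\dvol_g\geq0$. On flat tori it is a multiple of the mass. By \cref{steady}, it equals $\int_M(bR+c)u\,\dvol_g$ with $b\geq0$. Varying $u$ gives $I=bR+c$.
\end{proof}

\end{document}
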